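\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[left=2.8cm,right=2.8cm,top=2.9cm,bottom=2.9cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Ho}{H_0^1(\Omega)}
\newcommand{\Hoo}{H_0^2(\Omega)}
\newcommand{\dOmega}{{\partial\Omega}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\interior}{int}

\title{Payne's eigenvalue inequalities in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first buckling eigenvalue and the second Dirichlet eigenvalue of every bounded open subset of the hyperbolic space $\Hy^n$, $n\geq4$, satisfy Payne's inequality
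$$\lambda_2(\Omega)\leq\Lambda_1(\Omega),$$
and that geodesic balls are the only Lipschitz domains giving equality. The proof rests on an integral identity for the gradient of a clamped function, after parallel transport to a suitable pole. For $n=2,3$ we obtain the inequality only up to the additive constant $4-n$, and we show that it fails on thin hyperbolic cylinders. We also prove the Payne--Levine--Weinberger inequality $\mu_{k+n}<\lambda_k$ between Neumann and Dirichlet eigenvalues for smooth horoconvex domains, for all $k$ and all $n\geq2$.
\end{abstract}

\maketitle

\section{Introduction}
A clamped plate $\Omega$ which is uniformly compressed along its edge loses stability when the load reaches the value
\begin{equation}\label{Lambda}
\Lambda_1(\Omega)=\min_{0\neq u\in\Hoo}\frac{\int_\Omega(\Delta u)^2}{\int_\Omega|\nabla u|^2}.
\end{equation}
This is the first of the \textit{buckling eigenvalues} $\Lambda_1\leq\Lambda_2\leq\dots$ of the problem
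\begin{equation}\label{buckling}
\begin{cases}
\Delta^2u=-\Lambda\Delta u\quad&\mbox{in }\Omega,\\
u=\partial_\nu u=0\quad&\mbox{on }\dOmega.
\end{cases}
\end{equation}
Let $\lambda_1\leq\lambda_2\leq\dots$ and $0=\mu_1\leq\mu_2\leq\dots$ be the Dirichlet and the Neumann eigenvalues of $-\Delta$. In 1955 Payne \cite{P} found two comparisons between these spectra in the plane. The first is
\begin{equation}\label{Payne}
\lambda_2(\Omega)\leq\Lambda_1(\Omega),
\end{equation}
which needs no assumption on the shape of $\Omega$ and is an equality for the disk. The second is $\mu_{k+2}<\lambda_k$ for smooth convex domains.

Friedlander \cite{F2} filled a gap in the original proof of \eqref{Payne}, with an argument valid in every $\R^n$; see also \cite{BLPS}. Payne's conjecture that $\lambda_{k+1}\leq\Lambda_k$ for all $k$ is still open. As reported in \cite{BuLo}, Levitin and Polterovich have recently proved it in the plane for odd $k$. The second comparison was extended by Levine and Weinberger \cite{LW}, who obtained $\mu_{k+n}<\lambda_k$ for smooth convex domains of $\R^n$.

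Less is known in the presence of curvature; see \cite{IS} for comparisons of this kind on Riemannian manifolds. Buoso and Lotoreichik \cite{BuLo} showed that $\lambda_{k+1}\leq\Lambda_k$ fails for $k=2$ on some flat and hyperbolic cylinders, and for $k=n+1$ on the hemisphere. On the other hand, their numerical search found no counterexample in $\Hy^n$ for $2\leq n\leq5$. To our knowledge, even the case $k=1$ has not been proved in any hyperbolic space. As for Neumann eigenvalues, Mazzeo \cite{M} extended Friedlander's inequality $\mu_{k+1}\leq\lambda_k$ \cite{F1} to $\Hy^n$, and the shift $2$ is known on simply connected surfaces of nonpositive curvature \cite{HMZ}.

The difficulty with \eqref{Payne} is the following. In $\R^n$ the test functions are the partial derivatives of a minimizer $u$ in \eqref{Lambda}. They are orthogonal to $u$, and their Dirichlet energies add up to $\int(\Delta u)^2$. In $\Hy^n$ there are no parallel vector fields, and Bochner's formula
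\begin{equation}\label{Bochner}
\int_\Omega|\nabla^2u|^2=\int_\Omega(\Delta u)^2+(n-1)\int_\Omega|\nabla u|^2,\qquad u\in\Hoo,
\end{equation}
has a curvature term of the wrong sign. Since geodesic balls leave no room in \eqref{Payne}, this term has to be cancelled exactly. We do so by differentiating $u$ along a frame which is parallel on the rays issuing from a pole $p$. The rotation of the frame cancels the curvature term and leaves a remainder with the sign of $4-n$. Orthogonality to $u$ is then restored by the choice of $p$.

Our results are the following.

\begin{thm}[Comparison, Rigidity]\label{thm1}
Let $n\geq4$ and let $\Omega\subset\Hy^n$ be a nonempty bounded open set. Then $\lambda_2(\Omega)\leq\Lambda_1(\Omega)$. If moreover $\Omega$ is connected and $\Omega=\interior\overline\Omega$, then equality holds if and only if $\Omega$ is a geodesic ball.
\end{thm}

\begin{thm}[Low dimensions]\label{thm2}
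\begin{enumerate}[label=(\roman*)]
\item If $n\in\{2,3\}$ and $\Omega\subset\Hy^n$ is a nonempty bounded open set, then $\lambda_2(\Omega)<\Lambda_1(\Omega)+4-n$.
\item There is a compact cylinder of constant curvature $-1$, with smooth boundary, on which $\Lambda_1<\lambda_2$.
\end{enumerate}
\end{thm}

\begin{thm}[Neumann eigenvalues]\label{thm3}
Let $n\geq2$ and let $\Omega\subset\Hy^n$ be a smooth domain whose closure lies in an open geodesic ball of radius $R$. If all principal curvatures of $\dOmega$ are at least $\tanh R$, then
$$\mu_{k+n}(\Omega)<\lambda_k(\Omega)\qquad\mbox{for every }k\geq1.$$
In particular, this holds for every smooth bounded horoconvex domain, that is, when all principal curvatures are at least $1$.
\end{thm}

We do not decide whether \eqref{Payne} holds in $\Hy^2$ and $\Hy^3$, and we make no claim on $\Lambda_k$ for $k\geq2$.
\vskip0.2truecm
Section 2 fixes the notation and records the form of the min-max principle that we use. The integral identity is proved in Section 3, and Theorem \ref{thm1} is deduced from it in Section 4. Sections 5 and 6 contain the proofs of Theorems \ref{thm2} and \ref{thm3}, and Section 7 lists the questions which remain.

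\section{Notation and preliminaries}

The space $\Hy^n$ has sectional curvature $-1$. We write $g=\la\cdot,\cdot\ra$ for its metric, $d$ for its distance, $B_R(p)$ for its open balls and $\nabla^2$ for the Hessian. Functions are real valued, and $\Omega$ is always nonempty, bounded and open. The spaces $\Ho$ and $\Hoo$ are the closures of $C_c^\infty(\Omega)$, and their elements are extended by zero. The minimum in \eqref{Lambda} is attained, by \eqref{Bochner} and Rellich's theorem, and minimizers are smooth inside $\Omega$.

We use two classical facts. The first is McKean's bound $\lambda_1(\Omega)\geq(n-1)^2/4$, see \cite{McK}. The second is that weak solutions of $-\Delta v=tv$, $t\in\R$, are real analytic. In particular, a compactly supported solution on $\Hy^n$ is zero.

For $t\in\R$ and $v,w\in H^1(\Omega)$ we set
$$q_t(v,w):=\int_\Omega\big(\la\nabla v,\nabla w\ra-tvw\big),\qquad q_t(v):=q_t(v,v).$$

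\begin{lem}\label{minmax}
Let $z,v\in\Ho$ satisfy $q_t(z)<0$ and $q_t(z,v)=0$.
\begin{enumerate}[label=(\roman*)]
\item If $v\neq0$ and $q_t(v)\leq0$, then $\lambda_2(\Omega)\leq t$. If $q_t(v)<0$, then $\lambda_2(\Omega)<t$.
\item If $t=\lambda_2(\Omega)$, then $q_t(v)\geq0$, and $q_t(v)=0$ implies $-\Delta v=tv$ in $\Omega$.
\end{enumerate}
\end{lem}
\begin{proof}
If $v\neq0$, the assumptions force $z$ and $v$ to be linearly independent. Since $q_t(\alpha z+\beta v)=\alpha^2q_t(z)+\beta^2q_t(v)$, statement (i) follows from the min-max principle.

If $t=\lambda_2(\Omega)$, then by (i) the form $q_t$ is nonnegative on $z^\perp:=\{w\in\Ho\,|\,q_t(z,w)=0\}$. If $q_t(v)=0$, the Cauchy--Schwarz inequality gives $q_t(v,w)=0$ for all $w\in z^\perp$. The same holds for $w=z$, hence on $\Ho=\R z\oplus z^\perp$.
\end{proof}

\begin{lem}\label{negative}
If $u$ is a minimizer in \eqref{Lambda}, then $q_t(u)<0$ for every $t\geq\Lambda_1(\Omega)$.
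\end{lem}
\begin{proof}
It is enough to consider $t=\Lambda:=\Lambda_1(\Omega)$. Since $\int_\Omega(\Delta u)^2=\Lambda\int_\Omega|\nabla u|^2$,
$$\int_{\Hy^n}(\Delta u+\Lambda u)^2=\int_\Omega\big((\Delta u)^2-2\Lambda|\nabla u|^2+\Lambda^2u^2\big)=-\Lambda\,q_\Lambda(u).$$
The left-hand side is positive, because $u\in H^2(\Hy^n)$ is nonzero and has compact support.
\end{proof}

\section{An identity for the transported gradient}

In this section $n\geq2$ and the pole $p\in\Hy^n$ is fixed.

\subsection{Radially parallel frames}
For $\xi\in T_p\Hy^n$, let $e_\xi(x)$ be the parallel transport of $\xi$ along the geodesic from $p$ to $x$. It depends smoothly on $(p,\xi,x)$. We set
$$r:=d(p,\cdot),\qquad a:=\tanh\frac r2,\qquad f:=\log(1+\cosh r),\qquad W:=\nabla f=a\,\partial_r.$$
The function $f$ is smooth on the whole of $\Hy^n$.

\begin{lem}\label{frame}
For every $\xi\in T_p\Hy^n$ and every tangent vector $Y$,
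\begin{equation}\label{nablae}
\nabla_Ye_\xi=\la e_\xi,W\ra Y-\la Y,e_\xi\ra W.
\end{equation}
Moreover, with $b:=(1+a^2)/2$,
\begin{equation}\label{hessf}
\nabla^2f=b\,g-df\otimes df,\qquad\Delta f=nb-a^2.
\end{equation}
\end{lem}
\begin{proof}
In the Poincar\'e ball centered at $p$ we have $|x|=a$ and $2/(1-|x|^2)=1+\cosh r$, so that $g=e^{2f}|dx|^2$. By the formula for a conformal change of metric,
$$\nabla_Y\partial_j=(Yf)\partial_j+(\partial_jf)Y-\la Y,\partial_j\ra W.$$
Hence the orthonormal fields $e^{-f}\partial_j$ satisfy \eqref{nablae}. The right-hand side of \eqref{nablae} vanishes for $Y=\partial_r$, so these fields are parallel along the rays from $p$. Every $e_\xi$ is therefore a linear combination of them with constant coefficients, and \eqref{nablae} follows. Formula \eqref{hessf} comes from $\nabla^2\cosh r=(\cosh r)g$ and $\cosh r/(1+\cosh r)=b$.
\end{proof}

Let $e_1,\dots,e_n$ be the frame obtained from an orthonormal basis of $T_p\Hy^n$. With a function $u$ we associate
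\begin{equation}\label{vj}
v_j:=\la\nabla u,e_j\ra,\qquad m:=\la\nabla u,W\ra.
\end{equation}
Then $\sum_jv_j^2=|\nabla u|^2$, and $u\mapsto v_j$ is continuous from $\Hoo$ to $\Ho$. By \eqref{nablae},
\begin{equation}\label{M}
dv_j=M(\cdot,e_j),\qquad\mbox{where}\quad M:=\nabla^2u+du\otimes df-m\,g.
\end{equation}

\subsection{The energy identity}
We measure how far $u$ is from being radial about $p$ by
$$D_p(u):=\int_\Omega\big(a^2|\nabla u|^2-m^2\big)=\int_\Omega\tanh^2\frac r2\,\big(|\nabla u|^2-(\partial_ru)^2\big)\geq0.$$

\begin{prop}\label{identity}
For every $u\in\Hoo$,
\begin{equation}\label{E}
\sum_{j=1}^n\int_\Omega|\nabla v_j|^2=\int_\Omega(\Delta u)^2-(n-4)D_p(u).
\end{equation}
\end{prop}
\begin{proof}
By density we may assume $u\in C_c^\infty(\Omega)$. From \eqref{M},
\begin{equation}\label{expand}
\sum_j|\nabla v_j|^2=|M|^2=|\nabla^2u|^2+a^2|\nabla u|^2+(n-2)m^2+2\big[\nabla^2u(\nabla u,W)-m\Delta u\big].
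\end{equation}
The bracket is of first order up to a divergence. Indeed,
$$\dv\big(|\nabla u|^2W-m\nabla u\big)=\nabla^2u(\nabla u,W)-m\Delta u+|\nabla u|^2\Delta f-\nabla^2f(\nabla u,\nabla u),$$
so \eqref{hessf} yields
$$\int_\Omega\big[\nabla^2u(\nabla u,W)-m\Delta u\big]=-\int_\Omega\Big(\big((n-1)b-a^2\big)|\nabla u|^2+m^2\Big).$$
We insert this in \eqref{expand} and use $2b=1+a^2$, obtaining
$$\sum_j\int_\Omega|\nabla v_j|^2=\int_\Omega\big(|\nabla^2u|^2-(n-1)|\nabla u|^2\big)-(n-4)\int_\Omega\big(a^2|\nabla u|^2-m^2\big).$$
By \eqref{Bochner}, this is \eqref{E}.
\end{proof}

\subsection{A pointwise formula}
For $n=4$ the remainder in \eqref{E} disappears, and it gives no information in the equality case. There we shall use the following formula.

\begin{lem}\label{pointwise}
On every open set where $u$ is smooth, and for every $j$,
\begin{equation}\label{Deltav}
\Delta v_j=\Big[d\big(\Delta u-2m-(n-2)u\big)+(2\Delta u-nm)\,df\Big](e_j).
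\end{equation}
\end{lem}
\begin{proof}
By \eqref{M} and \eqref{nablae},
$$\Delta v_j=(\dv M)(e_j)+(\tr M)\,df(e_j)-M(e_j,W),$$
where the divergence acts on the first argument of $M$. From \eqref{hessf} we get
$$\nabla^2f(\nabla u,\cdot)=b\,du-m\,df,\qquad dm=\nabla^2u(\cdot,W)+b\,du-m\,df.$$
Together with the Ricci identity $\dv\nabla^2u=d\Delta u-(n-1)du$, these give
\begin{align*}
\dv M&=d\Delta u-(n-1)du+(\Delta u)\,df+b\,du-m\,df-dm,\\
\tr M&=\Delta u-(n-1)m,\\
M(\cdot,W)&=dm+(a^2-b)\,du.
\end{align*}
Combining the three terms and using $2b-a^2=1$, we obtain \eqref{Deltav}.
\end{proof}

\section{Comparison and rigidity in dimension $n\geq4$}

\subsection{The choice of the pole}
In order to apply Lemma \ref{minmax}, we need the $n$ functions $v_j$ to be $q_t$-orthogonal to $u$. The pole supplies $n$ parameters, and we fix them by a topological argument in the spirit of Weinberger's center of mass \cite{W}. No information on the sign of $u$ is required.

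\begin{prop}\label{pole}
Let $n\geq2$, $u\in\Hoo$ and $q_t(u)<0$. Then there exists $p\in\Hy^n$ such that the functions in \eqref{vj} satisfy $q_t(u,v_j)=0$ for $j=1,\dots,n$.
\end{prop}
\begin{proof}
Define a continuous vector field $Z$ on $\Hy^n$ by
$$\la Z(p),\xi\ra:=q_t\big(u,\la\nabla u,e_\xi\ra\big),\qquad\xi\in T_p\Hy^n.$$
We have to find a zero of $Z$. For every smooth vector field $e$, integration by parts and density give
$$q_t\big(u,\la\nabla u,e\ra\big)=\int_\Omega\Big(\la\nabla_{\nabla u}e,\nabla u\ra-\frac12\big(|\nabla u|^2-tu^2\big)\dv e\Big).$$
By \eqref{nablae} we have $\dv e_\xi=(n-1)\la e_\xi,W\ra$, and therefore
\begin{equation}\label{Z}
\begin{split}
\la Z(p),\xi\ra={}&\int_\Omega\Big(\la e_\xi,W\ra|\nabla u|^2-\la e_\xi,\nabla u\ra\la W,\nabla u\ra\Big)\\
&-\frac{n-1}2\int_\Omega\la e_\xi,W\ra\big(|\nabla u|^2-tu^2\big).
\end{split}
\end{equation}

Fix $o$ and $R$ such that $\Omega\subset B_R(o)$. Let $L>R$, let $p\in\partial B_L(o)$, and let $\xi$ be the unit vector at $p$ pointing towards $o$. For $x\in\Omega$, the angle $\theta$ between $e_\xi(x)$ and $\partial_r(x)$ equals the angle at $p$ between the geodesics to $o$ and to $x$, because both fields are parallel along the second geodesic. In nonpositive curvature $\exp_p^{-1}$ is $1$-Lipschitz, so $\theta\leq\arcsin(R/L)$. Since $r\geq L-R$ in $\Omega$, we find
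$$\sup_\Omega|e_\xi-W|\leq\varepsilon(L):=\arcsin\frac RL+1-\tanh\frac{L-R}2,$$
and $\varepsilon(L)\to0$ as $L\to+\infty$. Replacing $W$ by $e_\xi$ in \eqref{Z}, we obtain
$$\la Z(p),\xi\ra\geq\int_\Omega\big(|\nabla u|^2-\la e_\xi,\nabla u\ra^2\big)-\frac{n-1}2\,q_t(u)-C\varepsilon(L)\|u\|_{H^1(\Omega)}^2,$$
where $C$ depends only on $n$ and $t$. The first integral is nonnegative and $q_t(u)<0$. Hence, for large $L$, the field $Z$ points strictly inwards at every point of $\partial B_L(o)$. By Brouwer's theorem it vanishes somewhere in $B_L(o)$.
\end{proof}

\subsection{The inequality}
Let $n\geq4$, let $\Lambda:=\Lambda_1(\Omega)$ and let $u$ be a minimizer in \eqref{Lambda}. By Lemma \ref{negative} we have $q_\Lambda(u)<0$, so we may choose $p$ as in Proposition \ref{pole} with $t=\Lambda$. In view of \eqref{E},
\begin{equation}\label{key}
q_\Lambda(u,v_j)=0\quad\mbox{for all }j,\qquad\sum_{j=1}^nq_\Lambda(v_j)=-(n-4)D_p(u)\leq0.
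\end{equation}

\begin{prop}\label{comparison}
If $n\geq4$, then $\lambda_2(\Omega)\leq\Lambda_1(\Omega)$.
\end{prop}
\begin{proof}
The functions $v_j$ do not all vanish, since $\sum_jv_j^2=|\nabla u|^2$. By \eqref{key}, at least one of the nonzero ones satisfies $q_\Lambda(v_j)\leq0$. We apply Lemma \ref{minmax}(i) with $z=u$ and $v=v_j$.
\end{proof}

\begin{remark}
Let $\Gamma_1(\Omega)$ be the first eigenvalue of $\Delta^2$ with clamped boundary conditions. For $w\in\Hoo$ we have $\int(\Delta w)^2\geq\Lambda_1\int|\nabla w|^2\geq\Lambda_1\lambda_1\int w^2$. Thus the bound $\Gamma_1\geq\lambda_1\lambda_2$, also due to Payne \cite{P} in the plane, holds in $\Hy^n$ for $n\geq4$.
\end{remark}

\subsection{The case of equality}
We write $\omega_j:=\la\partial_r,e_j\ra$. These functions are constant along the rays from $p$, and they are the coordinate functions of the unit sphere of $T_p\Hy^n$. Hence
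\begin{equation}\label{omega}
\sum_j\omega_j^2=1,\qquad\sum_j|\nabla\omega_j|^2=\frac{n-1}{\sinh^2r}.
\end{equation}

\begin{lem}\label{ball}
Every geodesic ball $B=B_R(p)\subset\Hy^n$, $n\geq2$, satisfies $\Lambda_1(B)\leq\lambda_2(B)$.
\end{lem}
\begin{proof}
Set $\lambda:=\lambda_2(B)$. The lowest eigenvalue associated with spherical harmonics of degree $\ell$ increases with $\ell$. By separation of variables, $\lambda$ therefore has an eigenfunction of degree $1$ or $0$.

In the first case there is a profile $h$ such that $h(r)\omega_1,\dots,h(r)\omega_n$ are eigenfunctions. The function $u:=-\int_r^Rh$ has the smooth gradient $\sum_jh\omega_je_j$ and belongs to $H_0^2(B)$. Here $v_j=h\omega_j$ and $D_p(u)=0$, so \eqref{E} gives $\int_B(\Delta u)^2=\lambda\int_B|\nabla u|^2$.

In the second case there is a sign-changing radial eigenfunction $\varphi(r)$. By Rolle's theorem, $\varphi'(\beta)=0$ for some $\beta\in(0,R)$. Then $u:=(\varphi-\varphi(\beta))\chi_{B_\beta(p)}$ is a nonzero element of $H_0^2(B)$, and
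$$\int_B(\Delta u)^2=\lambda^2\int_{B_\beta(p)}\varphi^2=\lambda\int_B|\nabla u|^2.\qedhere$$
\end{proof}

\begin{lem}\label{radial}
Let $n\geq4$, assume $\lambda_2(\Omega)=\Lambda$, and let $u$ and $p$ be as in \eqref{key}. Then $-\Delta v_j=\Lambda v_j$ in $\Omega$ for all $j$, and the extension of $u$ by zero is radial about $p$.
\end{lem}
\begin{proof}
By Lemma \ref{minmax}(ii), every $q_\Lambda(v_j)$ is nonnegative. By \eqref{key}, all of them vanish and $(n-4)D_p(u)=0$. The same lemma then gives $-\Delta v_j=\Lambda v_j$ in $\Omega$.

We claim that $D_p(u)=0$. This is clear if $n\geq5$. If $n=4$, set $G:=\Delta u-2m$. By Lemma \ref{pointwise}, the equations for the $v_j$ read $dG+2G\,df=(2-\Lambda)\,du$, that is,
$$d\big(e^{2f}G\big)=(2-\Lambda)\,e^{2f}du\qquad\mbox{in }\Omega.$$
Taking the exterior derivative, we get $(2-\Lambda)\,df\wedge du=0$. McKean's bound gives $\Lambda\geq9/4$. Hence $\nabla u$ is parallel to $\partial_r$ in $\Omega\setminus\{p\}$, which proves the claim.

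Since $\nabla u=0$ a.e. outside $\Omega$, the derivative of $u\in H^1(\Hy^n)$ along every infinitesimal rotation about $p$ is zero. Thus $u$ is radial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The inequality is Proposition \ref{comparison}, and by Lemma \ref{ball} it is an equality for balls.

Conversely, let $\Omega=\interior\overline\Omega$ be connected with $\lambda_2(\Omega)=\Lambda$. By Lemma \ref{radial} we have $u=U(r)$ and $v_j=U'(r)\omega_j$. Since $u\in H^2(\Hy^n)$, the profile $U$ is of class $C^1$ on $(0,+\infty)$. Let $(\alpha,\beta)$ be a connected component of the nonempty bounded open set $\{U'\neq0\}$, and define
$$A:=\{\alpha<r<\beta\}\quad\mbox{if }\alpha>0,\qquad A:=B_\beta(p)\quad\mbox{if }\alpha=0.$$
As $\nabla u\neq0$ a.e. in $A$, we have $A\subset\overline\Omega$, and hence $A\subset\Omega$.

The derivative $U'$ vanishes at $\beta$, and also at $\alpha$ if $\alpha>0$. Therefore the functions
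$$z:=|\nabla u|\,\chi_A,\qquad w_j:=v_j\,\chi_A$$
belong to $H_0^1(A)\subset\Ho$. Since $v_j$ solves $-\Delta v_j=\Lambda v_j$ in $\Omega$, we have $q_\Lambda(w_j)=q_\Lambda(v_j,w_j)=0$. By \eqref{omega},
$$q_\Lambda(z)=\sum_jq_\Lambda(w_j)-(n-1)\int_A\frac{z^2}{\sinh^2r}<0.$$
Moreover $q_\Lambda(z,w_1)=0$, because $z$ is radial and $w_1$ is odd with respect to $p$. Lemma \ref{minmax}(ii) now shows that $-\Delta w_1=\Lambda w_1$ in all of $\Omega$.

So $w_1$ is analytic and not identically zero in the connected set $\Omega$, and it vanishes on the open set $\Omega\setminus\overline A$. This set must be empty, and we conclude that $\Omega=A$. If $\alpha>0$, then $U(\alpha)=U(\beta)=0$, because $u$ vanishes outside $\Omega$. This contradicts $U'\neq0$ on $(\alpha,\beta)$. Thus $\alpha=0$ and $\Omega$ is a ball.
\end{proof}

\section{Below the critical dimension: $n=2,3$}

For $n<4$ the remainder in \eqref{E} has the unfavorable sign. It is nevertheless controlled independently of the pole, since $a<1$.

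\begin{proof}[Proof of Theorem \ref{thm2}(i)]
Let $u$ be a minimizer in \eqref{Lambda} and let $t:=\Lambda_1(\Omega)+4-n$. By Lemma \ref{negative} and Proposition \ref{pole}, we have $q_t(u)<0$ and we may choose $p$ so that $q_t(u,v_j)=0$ for all $j$. By \eqref{E},
$$\sum_jq_t(v_j)=(4-n)\Big(D_p(u)-\int_\Omega|\nabla u|^2\Big)<0.$$
Hence $q_t(v_j)<0$ for some $j$, and Lemma \ref{minmax}(i) gives $\lambda_2(\Omega)<t$.
\end{proof}

The cylinders below are of the type used in \cite{BuLo} to violate $\lambda_3\leq\Lambda_2$. We show that they violate \eqref{Payne} as well.

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Let $\tau$ be the second eigenvalue of the Sturm--Liouville problem
$$-(w'\cosh x)'=\tau\,w\cosh x\quad\mbox{in }(-1,1),\qquad w(\pm1)=0,$$
and let $w$ be a corresponding eigenfunction, which is odd. Consider $C:=[-1,1]\times(\R/2\pi\mathbb Z)$ with the metric $dx^2+\rho^2\cosh^2x\,d\vartheta^2$, whose curvature is $-1$. Choose $\rho>0$ such that $(\rho\cosh1)^{-2}>\tau$. Every Dirichlet eigenvalue with a nonzero angular frequency is at least $(\rho\cosh1)^{-2}$, so $\lambda_2(C)=\tau$.

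Since $w$ is odd, $u(x):=\int_{-1}^xw$ belongs to $H_0^2(C)$. We have $\Delta u=w'+w\tanh x$, and an integration by parts gives
$$\int_{-1}^1(\Delta u)^2\cosh x\,dx=\int_{-1}^1(w')^2\cosh x\,dx-\int_{-1}^1\frac{w^2}{\cosh x}\,dx<\tau\int_{-1}^1(u')^2\cosh x\,dx.$$
Therefore $\Lambda_1(C)<\tau=\lambda_2(C)$.
\end{proof}

\section{Neumann eigenvalues of horoconvex domains}

Following Payne \cite{P} and Levine and Weinberger \cite{LW}, we add derivatives of a Dirichlet eigenfunction to the usual test space. Here the derivatives are taken along Killing fields, so that they solve the same equation and their energy reduces to a boundary term.

In this section $\Omega$ is smooth, $\nu$ is the outer unit normal, $\II(Y,Y'):=\la\nabla_Y\nu,Y'\ra$ is the second fundamental form of $\dOmega$, and $H:=\tr\II$. On $\dOmega$ we split a vector field as $X=X_\nu\nu+X_T$.

\subsection{A boundary identity}

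\begin{lem}\label{boundary}
Let $\varphi$ be a Dirichlet eigenfunction with eigenvalue $\lambda$, let $X$ be a Killing field, and set $w:=X\varphi$. Then $q_\lambda(w,z)=0$ for all $z\in\Ho$, and
\begin{equation}\label{bd}
q_\lambda(w)=-\frac12\int_\dOmega(\partial_\nu\varphi)^2\Big(HX_\nu^2+\II(X_T,X_T)-\frac12\partial_\nu|X|^2\Big).
\end{equation}
\end{lem}
\begin{proof}
The function $w$ is smooth on $\overline\Omega$, and $-\Delta w=\lambda w$ because $X$ commutes with $\Delta$. Thus $q_\lambda(w,z)=\int_\dOmega z\,\partial_\nu w$ for every $z\in H^1(\Omega)$, which proves the first statement.

Set $\sigma:=\partial_\nu\varphi$. On $\dOmega$ we have $\nabla\varphi=\sigma\nu$ and $\Delta\varphi=0$. It follows that $\nabla^2\varphi(\nu,\nu)=-H\sigma$ and $\nabla^2\varphi(\nu,X_T)=X_T\sigma$. Since $\nabla X$ is skew-symmetric, $\partial_\nu w=\nabla^2\varphi(\nu,X)$, and so
$$w\,\partial_\nu w=-H\sigma^2X_\nu^2+\frac12X_\nu\,X_T(\sigma^2).$$
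The skew-symmetry of $\nabla X$ also gives $\dv_\dOmega X_T=-HX_\nu$ and
$$X_T(X_\nu)=\II(X_T,X_T)+\la\nabla_XX,\nu\ra=\II(X_T,X_T)-\frac12\partial_\nu|X|^2.$$
Integrating the term $\frac12X_\nu X_T(\sigma^2)$ by parts on $\dOmega$, we obtain \eqref{bd}.
\end{proof}

\subsection{The shift by $n$}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\overline\Omega\subset B_R(o)$. In the hyperboloid model, with Lorentz product $(\cdot,\cdot)$, the formula
$$X_\xi(x):=(x,\xi)\,o-(x,o)\,\xi,\qquad\xi\in T_o\Hy^n,$$
defines Killing fields which depend linearly on $\xi$. For $\xi\neq0$ we have $|X_\xi|=|\xi|\cosh\delta$, where $\delta$ is the distance from the geodesic through $o$ with direction $\xi$. The function $\delta$ is $1$-Lipschitz and $\delta<R$ on $\overline\Omega$. Hence, for $X=X_\xi$, the assumption on the principal curvatures gives
$$\frac12\partial_\nu|X|^2\leq|X|^2\tanh\delta<|X|^2\tanh R\leq HX_\nu^2+\II(X_T,X_T)\qquad\mbox{on }\dOmega.$$

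Let $\varphi_1,\dots,\varphi_k$ be orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_k$, let $F$ be their span, and set $\lambda:=\lambda_k$. The normal derivative of a Dirichlet eigenfunction cannot vanish identically, since otherwise its extension by zero would be a compactly supported solution on $\Hy^n$. By Lemma \ref{boundary}, we thus have $q_\lambda(X_\xi\varphi_k)<0$ for $\xi\neq0$, and
\begin{equation}\label{testspace}
q_\lambda(z+X_\xi\varphi_k)=q_\lambda(z)+q_\lambda(X_\xi\varphi_k)\leq0\qquad\mbox{for all }z\in F,\ \xi\in T_o\Hy^n.
\end{equation}
Equality holds only if $\xi=0$ and $-\Delta z=\lambda z$. In particular, the functions $z+X_\xi\varphi_k$ form a subspace of $H^1(\Omega)$ of dimension $k+n$, and $\mu_{k+n}\leq\lambda$.

Suppose that $\mu_{k+n}=\lambda$. Take a nonzero $\psi$ in this subspace which is $L^2$-orthogonal to the first $k+n-1$ Neumann eigenfunctions. Then $q_\lambda(\psi)\geq0$, so $q_\lambda(\psi)=0$ and $\psi$ is a Neumann eigenfunction. By the equality case of \eqref{testspace}, it is also a Dirichlet eigenfunction. Its normal derivative vanishes identically, which we have excluded.
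\end{proof}

\section{Open problems}
Three questions are left unanswered by the arguments above.
\begin{itemize}
\item \textit{Does $\lambda_2\leq\Lambda_1$ hold for all bounded domains of $\Hy^2$ and $\Hy^3$?}
\end{itemize}
By Lemma \ref{ball} the inequality would be sharp. By Theorem \ref{thm2}(ii), a proof for $n=2$ must use more than the local geometry of the surface. Benguria and Linde \cite{BeLi} proved that $\lambda_2(\Omega)\leq\lambda_2(B)$, where $B$ is the geodesic ball with $\lambda_1(B)=\lambda_1(\Omega)$. It would therefore suffice to show that $\Lambda_1(\Omega)\geq\lambda_2(B)$. For the Euclidean version of this bound, see \cite{DSZ}.
\begin{itemize}
\item \textit{Is $\lambda_{k+1}\leq\Lambda_k$ in $\Hy^n$ for $k\geq2$?}
\end{itemize}
The pole provides $n$ parameters, which matches the number of orthogonality conditions only when $k=1$.
\begin{itemize}
\item \textit{Does $\mu_{k+n}\leq\lambda_k$ hold for all convex domains of $\Hy^n$, $n\geq3$?}
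\end{itemize}
On a totally geodesic part of the boundary only the last term in \eqref{bd} survives, and it may have the wrong sign.

\end{document}
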